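\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{The dimension of the multiplicative golden mean shift\\ from the binomial theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kenyon, Peres and Solomyak found the Hausdorff dimension of the set of reals whose binary digits obey $x_kx_{2k}=0$, and showed that it lies below the Minkowski dimension. We give a short proof of their theorem that uses neither probability nor entropy. Once the forced zeros are deleted, both bounds on the Hausdorff dimension come from expanding a binomial. The method extends to multiplicative subshifts of finite type.
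\end{abstract}

\section{Introduction}

The Hausdorff and Minkowski dimensions agree for every closed subset of $[0,1]$ that is invariant under doubling mod $1$ \cite{Furst}. This applies, for instance, when ones are forbidden to occupy both of the binary places $k$ and $k+1$. The situation changes if the two places are $k$ and $2k$. The resulting set,
$$
\Xi_G:=\Bigl\{\sum_{k=1}^\infty x_k2^{-k}:\ x_k\in\{0,1\},\ x_kx_{2k}=0\ \text{ for all } k\Bigr\},
$$
is known as the multiplicative golden mean shift. Its Minkowski dimension was found by Fan, Liao and Ma \cite{FLM}:
\begin{equation}\label{mink}
\dim_M(\Xi_G)=\sum_{k=1}^\infty 2^{-k-1}\log_2 z_k=0.82429\ldots,
\end{equation}
where $z_k=2,3,5,8,\ldots$ counts the binary words of length $k$ without adjacent ones. They asked for the Hausdorff dimension, and Kenyon, Peres and Solomyak gave the answer.

\begin{theorem}[\cite{KPS1,KPS2}]\label{th-gold}
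Let $p$ be the root of $p^3=(1-p)^2$ in $(0,1)$. Then
$$
\dim_H(\Xi_G)=-\log_2p=0.81137\ldots,\qquad\text{and}\qquad \dim_H(\Xi_G)<\dim_M(\Xi_G).
$$
\end{theorem}

The proof in \cite{KPS1,KPS2} puts independent Markov chains on the progressions $i,2i,4i,\ldots$, with $i$ odd. A law of large numbers bounds the local dimension of the resulting measure by a series of entropies. This series is summed and optimized, and Billingsley's lemma is applied in both directions. Later treatments, such as \cite{PS,FSW}, also rest on these measures and on a law of large numbers.

Our computation of $\dim_H(\Xi_G)$ needs none of these tools. It starts by writing the equation for $p$ as
\begin{equation}\label{moran}
p+p^{3/2}=1,
\end{equation}
which is Moran's equation for a self-similar set with ratios $2^{-1}$ and $2^{-3/2}$. Informally, a freely chosen $0$ takes up one place. A $1$ also forces a zero, but only about half of the zeros forced by the first $n$ digits fall among those digits, so a $1$ takes up $3/2$ places. We make this precise by deleting the forced zeros. A single term in the expansion of $(r+r^{3/2})^L$ then yields a H\"older map from a subset onto $[0,1]$, which gives the lower bound. The full expansion, with $3/2$ slightly decreased, bounds the cost of a cover. The strict inequality follows from Cauchy--Schwarz, with no numerical evaluation.

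Several ingredients have precedents. Inserting forced zeros into an arbitrary sequence is the ``bit stuffing'' of coding theory; see \cite{ASW}. Selecting the words of one composition is the method of types \cite{Cs}, and a similar device approximates self-affine carpets from inside in \cite{FJS}. The closest relative of our lower bound is in Peres and Solomyak \cite[Section 3]{PS}, where the frequency of ones is shown to satisfy, almost surely, a recursion like \eqref{rec} below. Our choice of scales in the upper bound is a variant of the telescoping argument of \cite{KPS1,KPS2}, which in turn follows McMullen \cite{McM}.

Section~2 contains the whole proof of Theorem~\ref{th-gold}. In Section~3 we adapt it to the more general theorem stated at the end of \cite{KPS1}.

\section{Proof of Theorem~\ref{th-gold}}

Let $X_G$ be the set of binary sequences with $x_kx_{2k}=0$ for all $k$. Put $\varrho(x,x')=2^{-n}$ when $x$ and $x'$ have exactly $n$ initial digits in common. Since dimensions on the line can be computed with dyadic intervals \cite{Falc}, we may replace $\Xi_G$ by $X_G$.

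Given $x\in X_G$, call a position $k$ \emph{forced} if $k$ is even and $x_{k/2}=1$, and \emph{free} otherwise. Let $y(x)$ be the sequence of digits of $x$ at the free positions. It is infinite, since odd positions are free. For real $n\ge0$, let $F(n)$ be the number of free positions $k\le n$, and let $N(n)$ be the number of positions $k\le n$ with $x_k=1$. Forced positions carry zeros, so the first $F(n)$ digits of $y(x)$ contain $N(n)$ ones. Also,
\begin{equation}\label{free}
F(n)=\lfloor n\rfloor-N(n/2).
\end{equation}

Whether a position is forced depends only on earlier digits. So we can start from any binary sequence $y$ and build $x$ from left to right, writing $0$ at each forced position and the next digit of $y$ at each free one. Hence $x\mapsto y(x)$ is a bijection from $X_G$ onto $\{0,1\}^{\mathbb N}$, and for integer $n$,
\begin{equation}\label{agree}
x'\text{ shares the first $n$ digits of }x
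\iff
y(x')\text{ shares the first $F(n)$ digits of }y(x).
\end{equation}

\step{Proof of the lower bound.}
Let $0<d<-\log_2p$ and $r=2^{-d}$. By \eqref{moran} we have $r+r^{3/2}>1$, so for some $L\ge1$,
$$
\sum_{a=0}^L\binom La r^{L+a/2}=(r+r^{3/2})^L\ge L+1.
$$
One of the terms is at least $1$. Fix such an $a$, so that $B:=\binom La\ge r^{-(L+a/2)}>1$; in particular, $q:=a/L<1$. Call the $B$ words of length $L$ with $a$ ones \emph{blocks}, and let $Y$ be the set of $x\in X_G$ for which $y(x)$ is a concatenation of blocks.

For $x\in Y$ we have $|N(n)-qF(n)|\le L$. Thus \eqref{free} gives
\begin{equation}\label{rec}
F(n)=n-qF(n/2)+O(1),
\end{equation}
uniformly in $x\in Y$ and real $n\ge0$. Iterate this relation. The errors are dominated by a geometric series with ratio $q$, so
$$
F(n)=n\Bigl(1-\frac q2+\frac{q^2}4-\cdots\Bigr)+O(1)=\frac{nL}{L+a/2}+O(1).
$$

Now regard the blocks as the digits of base $B$, and let $g(x)$ be the number whose expansion is $y(x)$. Then $g$ maps $Y$ onto $[0,1]$. If $x,x'\in Y$ and $\varrho(x,x')=2^{-n}$, then by \eqref{agree} the two expansions have $\lfloor F(n)/L\rfloor$ initial blocks in common. Hence, for some constant $C$,
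$$
|g(x)-g(x')|\le CB^{-n/(L+a/2)}\le Cr^n=C\varrho(x,x')^d.
$$
Since $g(Y)=[0,1]$, every cover $(U_i)$ of $Y$ satisfies $C\sum_i(\diam U_i)^d\ge1$. Therefore $\dim_H(X_G)\ge d$. \qed

\step{Proof of the upper bound.}
Let $d>-\log_2p$ and $r=2^{-d}$. Now $r+r^{3/2}<1$, so we can pick $\beta\in(0,\frac12)$ with $r+r^{1+\beta}<1$. For a binary word $v$ of length $|v|$ containing $\|v\|$ ones, let $E_v$ be the set of $x\in X_G$ such that $y(x)$ begins with $v$. Call $v$ \emph{good} if $\diam E_v\le2^{-|v|-\beta\|v\|}$. Then
\begin{equation}\label{cover}
\sum_{v\text{ good}}(\diam E_v)^d\le\sum_v r^{|v|+\beta\|v\|}=\sum_{\ell=0}^\infty(r+r^{1+\beta})^\ell<\infty.
\end{equation}

Every $x\in X_G$ satisfies $N(n/2)\ge\beta N(n)$ for infinitely many integers $n$. Otherwise $N(2^j)$ would grow at least like $\beta^{-j}$, whereas $N(2^j)\le2^j$. For such an $n$, let $v$ consist of the first $F(n)$ digits of $y(x)$. Then $\diam E_v\le2^{-n}$ by \eqref{agree}, and $n=F(n)+N(n/2)\ge|v|+\beta\|v\|$ by \eqref{free}. So $v$ is good.

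It follows that for every $\ell$, the sets $E_v$ with $v$ good and $|v|\ge\ell$ cover $X_G$. The tails of \eqref{cover} tend to zero, so $\dim_H(X_G)\le d$. \qed

\step{Proof of the strict inequality.}
For completeness we recall from \cite{FLM} why \eqref{mink} holds. The constraints link only consecutive terms of the progressions $i,2i,4i,\ldots$, with $i$ odd. Such a progression has exactly $k$ terms in $[1,n]$ when $n2^{-k}<i\le n2^{1-k}$. This happens for $n2^{-k-1}+O(1)$ odd $i$, and for none if $k>1+\log_2n$. So the number of prefixes of length $n$ in $X_G$ has logarithm $n\sum_k2^{-k-1}\log_2z_k+O(\log^2n)$.

Put $t_0=p^{-1}$ and $t_1=p^{-1/2}$. Then $t_0^2=t_0+t_1$ and $t_1^2=t_0$; that is, $t_i^2$ is the sum of $t_j$ over the digits $j$ allowed to follow $i$. Let $T_k=\sum_u t_{u_k}$, where $u$ runs over the $z_k$ words of length $k$ without adjacent ones. Then $T_{k+1}=\sum_u t_{u_k}^2$, and Cauchy--Schwarz gives $z_k\ge T_k^2/T_{k+1}$. This is strict for $k=1$, because $t_0\ne t_1$. Since $\log T_k=O(k)$, we obtain
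\begin{equation}\label{cs}
\dim_M(X_G)>\sum_{k=1}^\infty\Bigl(\frac{\log_2T_k}{2^k}-\frac{\log_2T_{k+1}}{2^{k+1}}\Bigr)=\frac12\log_2T_1=-\log_2p.
\end{equation}
This completes the proof of Theorem~\ref{th-gold}. \qed

\section{Generalization}

The next result is stated in \cite{KPS1} and proved in \cite{KPS2}. To obtain it by our method, we replace the sequence $y(x)$ by several sequences, one for each kind of position.

\begin{theorem}[\cite{KPS2}]\label{th-gen}
Let $m\ge2$, let $A$ be a primitive $m\times m$ matrix of zeros and ones, and let $\Xi_A$ be the set of numbers $\sum_kx_km^{-k}$ whose digits $x_k\in\{0,\ldots,m-1\}$ satisfy $A(x_k,x_{2k})=1$ for all $k$.

{\rm(i)} The system $t_i^2=\sum_jA(i,j)t_j$ has exactly one solution with all $t_i>1$, and
$$\dim_H(\Xi_A)=\tfrac12\log_m\sum_it_i.$$

{\rm(ii)} If $z_k$ denotes the sum of the entries of $A^{k-1}$, then $\dim_M(\Xi_A)=\sum_{k\ge1}2^{-k-1}\log_mz_k$. The two dimensions coincide precisely when the rows of $A$ all have the same sum.
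\end{theorem}

\noindent{\bf Proof.}
The map $t\mapsto\bigl((At)_i^{1/2}\bigr)_i$ is monotone and sends $[1,m]^m$ into itself, so the iterates of $(1,\ldots,1)$ increase to a solution. If $t_i=1$, then $i$ has a single successor $j$, and $t_j=1$. Row $i$ of every power of $A$ would then have a single nonzero entry, contrary to primitivity. If $t,t'$ are positive solutions, then $c=\max_it_i/t_i'$ satisfies $c^2\le c$. So $t\le t'$, and $t=t'$ by symmetry.

We work in the set $X_A$ of digit sequences, with the metric $m^{-n}$. Add a symbol $*$, with $A(*,j)=1$ for all digits $j$ and $t_*^2=\sum_jt_j$, and put $s=\log_mt_*$. Give position $k$ the \emph{label} $\lambda_k=x_{k/2}$ if $k$ is even, and $\lambda_k=*$ if $k$ is odd. We use the weights
$$
w(x_1\ldots x_n)=\prod_{k=1}^n\frac{t_{x_k}}{t_{\lambda_k}^2},
$$
which are the cylinder masses of the optimal measure in \cite{KPS2}. Summing over the last digit shows, by induction, that the prefixes of each length have total weight $1$. With $S(n)=\sum_{k\le n}\log_mt_{x_k}$ we have
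\begin{equation}\label{weight}
\log_mw(x_1\ldots x_{2n})=-2ns+S(2n)-2S(n).
\end{equation}

\emph{Lower bound.}
Fix $L$. For each label $i$, the products $\prod_{l=1}^L(t_{b_l}/t_i^2)$ sum to $1$ as $b$ runs over the words of length $L$ with all $A(i,b_l)=1$. Sort these words by the number of occurrences of each digit. There are at most $(L+1)^m$ classes, and the product is constant on each. Hence some class $\mathcal B_i$ satisfies
\begin{equation}\label{type}
|\mathcal B_i|^{-1}\le(L+1)^m\prod_{l=1}^L\frac{t_{b_l}}{t_i^2}\qquad\text{for all } b\in\mathcal B_i.
\end{equation}
For each $i$, form an infinite list of digits by concatenating blocks from $\mathcal B_i$. Build $x\in X_A$ from left to right, writing at position $k$ the next unused digit of list $\lambda_k$. Choosing all blocks uniformly and independently defines a probability measure $\nu$ on $X_A$.

Let $x$ be any sequence built in this way. Its prefix $u$ of length $2n$ determines the parts of the lists used so far. These consist of at most $2n/L$ complete blocks and fewer than $(m+1)L$ further digits. Applying \eqref{type} to the complete blocks bounds the measure of the cylinder $[u]$:
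\begin{equation}\label{mass}
\nu[u]\le C(L+1)^{2nm/L}\,w(u),
\end{equation}
with $C$ independent of $u$.

Let $Q(i,j)$ be the frequency of the digit $j$ in the blocks of $\mathcal B_i$. Write $Q_*$ for the row with $i=*$, and $Q$ for the stochastic matrix formed by the other rows. For real $n\ge0$, let the row vector $V(n)$ count the occurrences of each digit at the positions $k\le n$. Sorting positions by label gives the analogue of \eqref{rec},
$$
V(2n)=nQ_*+V(n)Q+O(1).
$$
So $D(n):=V(2n)-2V(n)$ satisfies $D(n)=D(n/2)Q+O(1)$. It vanishes for $n<\frac12$, and $Q$ does not increase the $\ell^1$ norm of row vectors. Hence $D(n)=O(\log n)$ as $n\to\infty$, and so $S(2n)-2S(n)=O(\log n)$, uniformly in $x$.

By \eqref{weight} and \eqref{mass}, for each $d<s-\frac mL\log_m(L+1)$ there is a constant $C'$ such that $\nu[u]\le C'm^{-d|u|}$ for all words $u$. Summing over any cover by cylinders gives $\dim_H(X_A)\ge d$. Letting $L\to\infty$, we get $\dim_H(X_A)\ge s$.

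\emph{Upper bound.}
Let $\eps>0$. Every $x\in X_A$ satisfies $S(2n)-2S(n)\ge-2\eps n$ for infinitely many $n$, since otherwise the nonnegative sequence $S(2^j)/2^j$ would tend to $-\infty$. By \eqref{weight}, the corresponding prefixes of length $2n$ have weight at least $m^{-2n(s+\eps)}$, so there are at most $m^{2n(s+\eps)}$ of them. The $(s+2\eps)$-th powers of the diameters of all these cylinders sum to at most $\sum_nm^{-2n\eps}<\infty$. As in Section~2, this gives $\dim_H(X_A)\le s+2\eps$, and (i) follows.

\emph{Minkowski dimension.}
There are $z_k$ words $u$ of length $k$ with $A(u_l,u_{l+1})=1$ for all $l<k$, so the count along progressions in Section~2 gives the formula in (ii). Define $T_k$ as before, using these words. Again $z_k\ge T_k^2/T_{k+1}$, and the sum in \eqref{cs}, taken in base $m$, equals $\frac12\log_mT_1=s$. If the vector $(t_i)$ is constant, equality holds for every $k$; if not, the inequality is strict for $k=1$. Finally, if all $t_i$ equal $c$, then all row sums of $A$ equal $c$, and the converse holds by uniqueness of the positive solution. \qed

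\end{document}
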